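\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FZ}{\mathfrak Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}
\newcommand{\FP}{\mathfrak P}
\newcommand{\FJ}{\mathfrak J}
\newcommand{\oQ}{\overline Q}
\newcommand{\oN}{\overline N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
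\numberwithin{equation}{section}

\begin{document}
\title[The Bernstein center with arbitrary coefficients]{The Bernstein center of a reductive $p$-adic group over an arbitrary ring of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive $p$-adic group and $R$ a commutative ring containing $1/p$, a square root of the residue cardinality and the $p$-power roots of unity. We show that the center of the category of smooth $R[G]$-modules is the center of the endomorphism ring of any projective module whose Jacquet modules detect the cuspidal representations. Over an algebraically closed field this condition is also necessary. For every quasi-split $G$ we deduce that the Gelfand--Graev representations compute the center of the part of the category with generic cuspidal support. It follows that the Bernstein center of $\GL_n(F)$ commutes with every base change of $\ZZ[1/p]$-algebras, and we determine it over every Noetherian ring. Finally, for every $G$ and every $\ell\neq p$, we show that the associated primes of the Bernstein center in characteristic $\ell$ are exactly the primes attached to cuspidal supports.
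\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of points of a connected reductive group over a $p$-adic field $F$, and let $R$ be a commutative ring. The \emph{Bernstein center} $\FZ_R(G)$ is the ring of natural endomorphisms of the identity functor on the category $\Rep_R(G)$ of smooth $R[G]$-modules. Every representation is a module over it, so that a description of $\FZ_R(G)$ brings commutative algebra to bear on $\Rep_R(G)$.

For complex coefficients this ring was computed by Bernstein and Deligne~\cite{BD}, and Bushnell and Henniart~\cite{BH} related it to Whittaker models. Now let $k$ be an algebraically closed field of characteristic $\ell\neq p$. Helm~\cite{H1} described the blocks of $\Rep_{W(k)}(\GL_n(F))$ and their centers. He then showed~\cite{H2} that the center is the endomorphism ring of the Gelfand--Graev representation, and Helm and Moss~\cite{H3,HM} identified it with a ring of functions on Langlands parameters. For general $G$, Dat, Helm, Kurinczuk and Moss~\cite{DHKM1} used the work of Fargues and Scholze~\cite{FS} to prove that Hecke algebras are finite over their centers. In~\cite{DHKM2} they computed the center at banal primes, and conjectured a Galois-theoretic description of the endomorphism ring of the Gelfand--Graev representation of any quasi-split group. In characteristic $p$ the center was determined by Ardakov and Schneider~\cite{AS} and by Dotto~\cite{Do}.

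The introduction of~\cite{H1} asks for the center over fields of characteristic $\ell$, over $\ell$-adic rings, and over $\ZZ$. The method of that paper uses the theory of types for $\GL_n(F)$, and it recognizes an endomorphism as central by inverting $\ell$. The second step is not available over $k$. Nor can one simply reduce the answer modulo $\ell$, because the center of an algebra may grow under reduction.

We give an argument that works for all $G$, uses no types, and makes no passage to characteristic zero. Say that a projective module $P$ \emph{detects cuspidals} if, for every parabolic subgroup $Q=MN$, every simple cuspidal $R[M]$-module is a quotient of the Jacquet module $r_QP$. This is much weaker than asking that $P$ be a generator. For instance, the Gelfand--Graev representation of $\GL_n(F)$ detects cuspidals, although it has no nonzero map to a nongeneric irreducible representation. Our first main result, Theorem~\ref{thm:main}, states that for such a $P$ the natural map
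$$\FZ_R(G)\longrightarrow Z(\End_{R[G]}(P))$$
is an isomorphism. Here $R$ need not be Noetherian, reduced or torsion free. For an arbitrary projective $P$, the theorem identifies the right-hand side with the center of an explicit quotient of $\Rep_R(G)$. Over $k$ the hypothesis cannot be weakened: if $P$ does not detect cuspidals, then the map is not injective (Theorem~\ref{thm:converse}).

The proof rests on the counit $i_{\oQ}r_QP\to P$ of Bernstein's second adjunction. We show in Proposition~\ref{prop:key} that the translates of this map under the center of $M$ are jointly injective. A central endomorphism of $P$ is then forced to remain central on $P\oplus i_{\oQ}r_QP$. The idea of studying the counit by translating to infinity comes from the work of Bezrukavnikov and Kazhdan~\cite{BK} and of Sakellaridis and Venkatesh~\cite{SV} on complex representations.

In section~\ref{sec:GG} we take $G$ quasi-split and let $P$ be the sum of the Gelfand--Graev representations $\Gamma_\fw$. We obtain the center of the quotient category $\Rep_R^{\gen}(G)$, in which the irreducible representations that survive are those with generic cuspidal support (Theorem~\ref{thm:generic}). When $G$ has a single class of Whittaker data, this center is $\End(\Gamma_\fw)$ and it commutes with arbitrary base change. This extends the theorem of~\cite{H2} to all quasi-split groups, at all primes $\ell\neq p$. For $\GL_n(F)$ nothing is lost in the quotient. We thus find its Bernstein center over every $\ZZ[1/p]$-algebra, and in particular over $k$ (Theorem~\ref{thm:GLn}).

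In section~\ref{sec:structure} we return to arbitrary $G$ and study the scheme $\Spec\FZ_k(G)$. For $\GL_n(F)$, the results of~\cite{H1} show that the $k$-points of the integral center record only supercuspidal support. Our second main result, Theorem~\ref{thm:ass}, shows that the finer notion of cuspidal support is visible in the scheme structure. For every $G$, the associated primes of $\FZ_k(G)$ are exactly the annihilators of the families induced from cuspidal representations. In particular, each cuspidal representation that is not supercuspidal contributes an embedded component.

The last section treats rings in which $p$ is not invertible, and completes the computation for $\GL_n(F)$ over all Noetherian rings.

These results fall short of the conjecture of~\cite{DHKM2}. We do not identify $\End(\Gamma_\fw)$ with functions on Langlands parameters for any new group. Nor do we make the center explicit where there are nongeneric cuspidal representations. Theorems~\ref{thm:main}, \ref{thm:ass} and~\ref{thm:converse} do apply there, but they do not give a presentation.

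Throughout, $q$ is the residue cardinality of $F$, and
$$R_0=\ZZ[1/p,\mu_{p^\infty}][x]/(x^2-q).$$
Unless we say otherwise, $R$ is an arbitrary commutative $R_0$-algebra. We fix an $R_0$-algebra structure on $k$.

\section{Projective modules and their centers}\label{sec:proj}

Fix a Haar measure on $G$ for which open pro-$p$ subgroups have volume a power of $p$. Let $H$ be the convolution algebra $C_c^\infty(G,R)$, with $G$ acting by left translation. For an open pro-$p$ subgroup $K$, let $e_K\in H$ be the corresponding idempotent. The module $H$ is a projective generator of $\Rep_R(G)$, and every projective is a summand of a direct sum of modules $He_K$. The linear form $\tau(h)=h(1)$ satisfies $\tau(hh')=\tau(h'h)$. It is nondegenerate: if $\tau(hh')=0$ for all $h$, then $h'=0$.

For a projective module $P$, we write $Z(P)$ for the center of $\End_{R[G]}(P)$. The modules $V$ with $\Hom(P,V)=0$ form a Serre subcategory that is closed under direct sums. We write $\Rep_R(G)_P$ for the quotient category.

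\begin{lemma}\label{lem:quotient}
The center of $\Rep_R(G)_P$ is $Z(P)$. If $\Hom(P,V)\neq0$ for all $V\neq 0$, then $\FZ_R(G)=Z(P)$.
\end{lemma}

\begin{proof}
This is standard. Morphisms out of a direct sum of copies of $P$ are the same in $\Rep_R(G)$ and in the quotient, and $P$ is a projective generator of the quotient. An element of the center is therefore determined by its action on $P$. Conversely, an element of $Z(P)$ commutes with all maps between direct sums of copies of $P$, as one checks on components. It thus acts naturally on their cokernels.
\end{proof}

\begin{definition}
A module $X$ is \emph{$P$-torsion free} if $\Hom(P,V)\neq0$ for every nonzero submodule $V$ of $X$.
\end{definition}

\begin{lemma}\label{lem:tf}
Let $P$ be projective. If $X$ admits a jointly injective family of maps to $P$, then $X$ is $P$-torsion free.
\end{lemma}

\begin{proof}
Every nonzero submodule of $X$ has a nonzero quotient that embeds in $P$. As $P$ is projective, it suffices to treat $X=P$.

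Write $P$ as a summand of a sum of modules $He_K$. This gives maps $u_s:P\to H$ and elements $p_s\in P$ such that every $v\in P$ is the finite sum $\sum_s u_s(v)p_s$. Let $v\neq0$. Choose $u:P\to H$ with $u(v)\neq0$, and then $h\in H$ with $\tau(hu(v))\neq0$. We have
$$0\neq\sum_s\tau\big(h\,u_s(v)\,u(p_s)\big)=\sum_s\tau\big(u(p_s)\,h\,u_s(v)\big)=\sum_s\tau\big(u_s(u(p_s)hv)\big).$$
So $u(p_s)hv\neq0$ for some $s$. Hence $x\mapsto u(x)hv$ is a nonzero map from $P$ to the submodule generated by $v$.
\end{proof}

Let $z\in Z(P)$. We say that an endomorphism $z_X$ of a module $X$ \emph{extends} $z$ if $z_Xf=fz$ for every $f:P\to X$.

\begin{lemma}\label{lem:extend}
Suppose that $z_X$ and $z_{X'}$ extend $z$, and that $X'$ is $P$-torsion free. Then $z_{X'}g=gz_X$ for every $g:X\to X'$. In particular, $z$ has at most one extension to $X'$.
\end{lemma}

\begin{proof}
Put $c=z_{X'}g-gz_X$. For $f:P\to X$ we have $cf=gfz-gfz=0$. Every map from $P$ to the image of $c$ lifts to $X$, and is therefore zero. So the image of $c$ is zero.
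\end{proof}

\section{Parabolic induction of projectives}\label{sec:induction}

Let $Q=MN$ be a parabolic subgroup of $G$, with opposite $\oQ=M\oN$. Let $i_Q$ and $r_Q$ be the normalized induction and Jacquet functors. They are exact and commute with direct sums, $i_Q$ is faithful, and $r_Q$ is left adjoint to $i_Q$.

Choose a cocharacter $\lambda$ defining $Q$ and $M$, and put $a=\lambda(\varpi)$ for a uniformizer $\varpi$. Thus $a$ is central in $M$, and conjugation by $a$ contracts $N$. Call an open pro-$p$ subgroup $K$ \emph{good} if
$$K=K_NK_MK_{\oN},\qquad aK_Na^{-1}\subset K_N,\qquad a^{-1}K_{\oN}a\subset K_{\oN},$$
where $K_N=K\cap N$, and similarly for $M$ and $\oN$. Good subgroups form a basis of neighborhoods of $1$. The element $T_K=e_Kae_K$ satisfies $T_K^n=e_Ka^ne_K$.

We need the following result. It is due to Bernstein over the complex numbers; earlier integral cases are in~\cite{Dat} and~\cite[\S11]{H1}.

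\begin{theorem}[\cite{DHKM1}, Corollary 1.3 and \S4]\label{thm:adj}
The functor $i_{\oQ}$ is left adjoint to $r_Q$. For each good $K$ and each smooth module $V$, there is an integer $m$ such that $T_K^{m}$ kills every element of $V^K$ that is killed by some power of $T_K$.
\end{theorem}

In particular, parabolic induction and the Jacquet functors preserve projectives.

Let $Y$ be a smooth $R[M]$-module. We regard $i_{\oQ}Y$ as a space of functions $G\to Y$, with $G$ acting by right translation. For $K$ good and $y\in Y^{K_M}$, let $\phi_{K,y}\in i_{\oQ}Y$ be the $K$-fixed function that is supported on $\oQ K=\oQ K_N$ and takes the value $y$ at $1$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item There is a unit $c_K\in R^\times$ such that $\phi_{K,ay}=c_KT_K\phi_{K,y}$ for all $y\in Y^{K_M}$.
\item Let $f\in i_{\oQ}Y$. There is a finite set $S$ of values of $f$ with the following property. For every sufficiently small good $K$, the function $f$ is a finite sum of functions $g\phi_{K,y}$, with $y\in S$ and $\oQ Kg^{-1}$ contained in the support of $f$.
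\end{enumerate}
\end{lemma}

\begin{proof}
The translate $a\phi_{K,y}$ is fixed by $aKa^{-1}$, which contains $K_MK_{\oN}$. It is supported on $\oQ aK_Na^{-1}$, and its value at $1$ is $\delta_{\oQ}^{1/2}(a)\,ay$. Thus $T_K\phi_{K,y}$ is the average of $a\phi_{K,y}$ over $K_N$. This is a $K$-fixed function supported on $\oQ K$, with value $[K_N:aK_Na^{-1}]^{-1}\delta_{\oQ}^{1/2}(a)\,ay$ at $1$. This proves (1).

The right translates of the open set $\oQ N$ cover $G$, and $\oQ\backslash G$ is compact and totally disconnected. After cutting $f$ into finitely many pieces and translating them, we may assume that its support is $\oQ C$, with $C\subset N$ compact and open. The set $S=f(C)$ is finite. For $K$ small enough we have $K_NC=C$, and $f(un)=f(n)$ for $u\in K$ and $n\in C$. Then $f=\sum_{n\in K_N\backslash C}n^{-1}\phi_{K,f(n)}$.
\end{proof}

For a smooth module $P$, set $X_Q(P)=i_{\oQ}r_QP$, and let $\epsilon:X_Q(P)\to P$ be the counit of the adjunction of Theorem~\ref{thm:adj}. The action of $a$ on $r_QP$ induces a $G$-automorphism $\alpha$ of $X_Q(P)$. Both $\epsilon$ and $\alpha$ are natural in $P$.

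\begin{proposition}\label{prop:key}
If $P$ is projective, then the maps $\epsilon\alpha^n:X_Q(P)\to P$, for $n\geq0$, are jointly injective.
\end{proposition}

\begin{proof}
The statement passes to direct sums and direct summands, so we may take $P=H$. Let $X_0$ be the intersection of the kernels, and let $Y_0=\{f(1):f\in X_0\}$. As $X_0$ is $G$-stable, $Y_0$ is an $M$-submodule of $r_QH$ that contains every value of every $f\in X_0$. It suffices to show that $Y_0=0$.

Let $f\in X_0$ and $y=f(1)$, and let $K$ be any good subgroup fixing $f$. We will show that $w=\epsilon(\phi_{K,y})$ is zero. The function $f-\phi_{K,y}$ vanishes on $\oQ K$. By Lemma~\ref{lem:phi}(2), we can write
$$f=\phi_{K,y}+\sum_jg_j\phi_{K',y_j},\qquad\text{with }\ \oQ K'g_j^{-1}\cap\oQ K=\emptyset\ \text{ for all } j.$$
Put $w_j=\epsilon(\phi_{K',y_j})$. Since $\alpha\phi_{K,y}=\phi_{K,ay}$, Lemma~\ref{lem:phi}(1) gives, for all $n\geq 0$,
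\begin{equation}\label{eq:sum}
0=\epsilon\alpha^nf=c_K^n\,e_Ka^nw+c_{K'}^n\sum_jg_je_{K'}a^nw_j .
\end{equation}
This is an identity of functions on $G$. Let $C$ be a compact set containing the supports of $w$ and of the $w_j$. The first term is supported on $Ka^nC$, and the $j$th term of the sum is supported on $g_jK'a^nC$.

We claim that these two sets are disjoint for large $n$. If not, then for infinitely many $n$ there is an $h_n\in Kg_jK'$ with $a^{-n}h_na^n\in CC^{-1}$. Let $h\in Kg_jK'$ be a limit point of the $h_n$. Embed $G$ in some $\GL_d(F)$ so that $\lambda(t)$ is diagonal with entries $t^{m_s}$. The $(s,s')$ entry of $a^{-n}h_na^n$ is $\varpi^{n(m_{s'}-m_s)}$ times that of $h_n$, and it stays bounded. So the $(s,s')$ entry of $h$ vanishes whenever $m_s>m_{s'}$, which means that $h\in\oQ$. Writing $h=ug_ju'$ with $u\in K$ and $u'\in K'$, we find that $(u')^{-1}g_j^{-1}=h^{-1}u$ lies in both $\oQ K'g_j^{-1}$ and $\oQ K$. This contradiction proves the claim.

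It now follows from~\eqref{eq:sum} that $T_K^nw=e_Ka^nw=0$ for large $n$. Take $m$ as in Theorem~\ref{thm:adj} for $V=H$, and put $w'=\epsilon(\phi_{K,a^{-m}y})$. By Lemma~\ref{lem:phi}(1) we have $w=c_K^mT_K^mw'$. So $w'$ is killed by a power of $T_K$, hence by $T_K^m$, and $w=0$.

We have shown that for each $y\in Y_0$, the map $\epsilon$ kills $\phi_{K,y}$ for all sufficiently small good $K$. By Lemma~\ref{lem:phi}(2), it kills $i_{\oQ}Y_0$. But the restriction of $\epsilon$ to $i_{\oQ}Y_0$ is adjoint to the inclusion of $Y_0$ in $r_QH$. Hence $Y_0=0$.
\end{proof}

For a projective $P$, let $P^+=\bigoplus_QX_Q(P)$, where $Q$ runs over representatives for the conjugacy classes of parabolic subgroups. This is a projective module, and the summand for $Q=G$ is $P$. By adjunction,
\begin{equation}\label{eq:plus}
\Hom(P^+,V)=\bigoplus_Q\Hom(r_QP,r_QV).
\end{equation}

\begin{definition}
A projective $P$ \emph{detects cuspidals} if $\Hom(r_QP,\sigma)\neq0$ for every parabolic subgroup $Q=MN$ and every simple cuspidal smooth $R[M]$-module $\sigma$.
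\end{definition}

\begin{theorem}\label{thm:main}
Let $P$ be a projective object of $\Rep_R(G)$.
\begin{enumerate}
\item Restriction to $P$ is an isomorphism $Z(P^+)\to Z(P)$. Its inverse sends $z$ to the endomorphism acting on $X_Q(P)$ by $i_{\oQ}r_Q(z)$. Thus $Z(P)$ is the center of $\Rep_R(G)_{P^+}$.
\item If $P$ detects cuspidals, then $\FZ_R(G)\to Z(P)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key} and Lemma~\ref{lem:tf}, the module $P^+$ is $P$-torsion free. An element of $Z(P^+)$ preserves the summand $P$, and it extends its restriction to $P$. So the restriction map is injective, by Lemma~\ref{lem:extend}.

Let $z\in Z(P)$ and $z_Q=i_{\oQ}r_Q(z)$. By naturality, $\epsilon\alpha^nz_Q=z\epsilon\alpha^n$. For any $f:P\to X_Q(P)$, the map $\epsilon\alpha^nf$ is an endomorphism of $P$, so it commutes with $z$. Therefore
$$\epsilon\alpha^n(z_Qf-fz)=z(\epsilon\alpha^nf)-(\epsilon\alpha^nf)z=0$$
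for all $n\geq 0$. Proposition~\ref{prop:key} gives $z_Qf=fz$. Thus $\bigoplus_Qz_Q$ extends $z$, and it is central by Lemma~\ref{lem:extend}. With Lemma~\ref{lem:quotient}, this proves (1).

Suppose that $P$ detects cuspidals, and let $V\neq0$. Choose $Q$ minimal with $r_QV\neq0$. Then $r_QV$ is cuspidal, and so has a simple cuspidal subquotient. As $r_QP$ is projective, $\Hom(r_QP,r_QV)\neq0$. By~\eqref{eq:plus} we have $\Hom(P^+,V)\neq0$, and (2) follows from (1).
\end{proof}

We record a form of the Harish-Chandra homomorphism (compare~\cite[\S4]{DHKM1}) for use in section~\ref{sec:structure}.

\begin{corollary}\label{cor:HC}
For each $Q$ there is a homomorphism $z\mapsto z_M$ from $\FZ_R(G)$ to $\FZ_R(M)$ such that $r_Q(z)=z_M$ on every $r_QV$, and $z=i_{\oQ}(z_M)$ on every $i_{\oQ}Y$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(1), $z$ acts on $X_Q(H)$ by $i_{\oQ}r_Q(z)$. As $i_{\oQ}$ is faithful, $r_Q(z)$ is central in $\End(r_QH)$. By Frobenius reciprocity, $r_QH$ is a projective generator of $\Rep_R(M)$, so $r_Q(z)$ defines an element $z_M$. The two identities hold for $V=H$ and $Y=r_QH$, and they pass to direct sums and quotients.
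\end{proof}

\section{Gelfand--Graev representations}\label{sec:GG}

Recall from~\cite[Appendix A]{Dat} that, over any $\ZZ[1/p]$-algebra, $\Rep_R(G)$ is the product of its subcategories of fixed depth. The corresponding central idempotents are defined over $\ZZ[1/p]$, and we call them \emph{depth idempotents}. For each such $e$ and each sufficiently small $K$, the module $eHe_K$ is a projective generator of $e\Rep_R(G)$. We have $\FZ_R(G)=\prod_ee\FZ_R(G)$.

In this section $G$ is quasi-split. For a Whittaker datum $\fw=(U,\psi)$ over $\ZZ[1/p,\mu_{p^\infty}]$, let $\Gamma_\fw=\cInd_U^G\psi\otimes R$ and $E_{\fw,R}=\End_{R[G]}(\Gamma_\fw)$. We use the following facts; see~\cite[\S5]{DHKM2}, and~\cite{BH} for complex coefficients.
\begin{enumerate}
\item[(a)] The module $\Gamma_\fw$ is projective, and $e\Gamma_\fw$ is finitely generated for every depth idempotent $e$. Consequently $eE_{\fw,R}=eE_{\fw,R_0}\otimes_{R_0}R$.
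\item[(b)] The ring $E_{\fw,R}$ is commutative.
\item[(c)] If $Q=MN$ is a standard parabolic subgroup containing $U$, then $r_{\oQ}\Gamma_\fw$ is the Gelfand--Graev representation of $M$ attached to $\psi|_{U\cap M}$.
\end{enumerate}

Let $\Gamma$ be the direct sum of the $\Gamma_\fw$, over representatives for the finitely many conjugacy classes of Whittaker data. Call a simple module \emph{generic} if it is a quotient of $\Gamma$. By (c), each $r_Q\Gamma$ is a direct sum of Gelfand--Graev representations of $M$. Every Whittaker datum of $M$ occurs in it, because a nondegenerate character of $U\cap M$ extends to one of $U$.

\begin{definition}
The category $\Rep_R^{\gen}(G)$ is the quotient of $\Rep_R(G)$ by the subcategory of those $V$ such that no $r_QV$, including $V$ itself, has a generic simple subquotient.
\end{definition}

Let $\pi$ be an irreducible representation over $k$, and embed it in $i_Q\sigma$ with $\sigma$ irreducible and cuspidal. Then $\pi$ is nonzero in $\Rep_k^{\gen}(G)$ if, and only if, $\sigma$ is generic. Indeed, $\sigma$ is a quotient of $r_Q\pi$. Conversely, by the geometric lemma~\cite[2.12]{BZ}, the Jacquet modules of $i_Q\sigma$ are filtered by representations induced from conjugates of $\sigma$. If $\sigma$ is not generic, these have no generic subquotient, by (c) and Frobenius reciprocity.

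\begin{theorem}\label{thm:generic}
The center of $\Rep_R^{\gen}(G)$ is the ring
$$\Big\{(z_\fw)\in\prod_\fw E_{\fw,R}\ :\ z_{\fw'}f=fz_\fw\ \text{ for all }\fw,\fw'\text{ and all }f:\Gamma_\fw\to\Gamma_{\fw'}\Big\}.$$
If $G$ has only one conjugacy class of Whittaker data, then this center is $\prod_e\big(eE_{\fw,R_0}\otimes_{R_0}R\big)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:plus}, (a) and (c), we have $\Rep_R^{\gen}(G)=\Rep_R(G)_{\Gamma^+}$. By Theorem~\ref{thm:main}, its center is $Z(\Gamma)$, which is the displayed ring. The last statement follows from (a) and (b).
\end{proof}

For the rest of this section, assume that $G$ has only one class of Whittaker data, and write $E_R=E_{\fw,R}$. This holds, for example, if $G$ is adjoint, or split with connected center.

\begin{corollary}\label{cor:points}
The $k$-points of the center of $e\Rep_k^{\gen}(G)$ are in bijection with the generic irreducible representations in $e\Rep_k(G)$. If $\sigma$ is a generic irreducible cuspidal representation of $M$, then $i_{\oQ}\sigma$ has a unique generic constituent, and the center acts on $i_{\oQ}\sigma$ through the corresponding point.
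\end{corollary}

\begin{proof}
The simple quotients of the finitely generated projective $e\Gamma$ correspond to the simple $eE_k$-modules. These are one-dimensional, since $eE_k$ is commutative and is finite over the finitely generated $k$-algebra $e\FZ_k(G)$ \cite[Theorem 1.2]{DHKM1}. This gives the bijection.

The same argument for $M$, together with (c), shows that $\Hom(\Gamma,i_{\oQ}\sigma)$ and $\Hom(r_Q\Gamma,\sigma)$ are one-dimensional. The first fact gives the unique generic constituent. By the second, the surjection $f:r_Q\Gamma\to\sigma$ satisfies $f\,r_Q(z)=c(z)f$ for a character $c$ of $E_k$. By Theorem~\ref{thm:main}(1), $z$ then acts by $c(z)$ on the quotient $i_{\oQ}\sigma$ of $X_Q(\Gamma)$.
\end{proof}

Theorem~\ref{thm:generic} also computes the full center, away from nongeneric cuspidal supports. Let $\Lambda=W(k)[\sqrt q]$.

\begin{corollary}\label{cor:local}
Let $\fm$ be a maximal ideal of $e\FZ_\Lambda(G)$ containing $\ell$. Suppose that every irreducible $k$-representation in $e\Rep_\Lambda(G)$ killed by $\fm$ has generic cuspidal support. Then for every $\Lambda$-algebra $R$,
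$$(e\FZ_R(G))_\fm\cong(eE_\Lambda)_\fm\otimes_\Lambda R.$$
\end{corollary}

\begin{proof}
Work first over $\Lambda$. For small $K$, the algebra $\CH=e_KeHe_K$ is finite over its center $e\FZ_\Lambda(G)$, which is Noetherian \cite[Theorem 1.1]{DHKM1}. The projective $\CH$-module $L=(e\Gamma^+)^K$ is finitely generated, since parabolic induction and restriction preserve depth and finite generation \cite[Corollary 1.5]{DHKM1}. By hypothesis $L_\fm$ surjects onto every simple $\CH_\fm$-module. So it is a progenerator, and it remains one after tensoring with $R$.

Hence $(\CH\otimes R)_\fm$ and $\End(L\otimes R)_\fm$ have the same center. Both $\CH\otimes R$ and $\End(L\otimes R)$ are finite over $e\FZ_\Lambda(G)\otimes R$, so their centers commute with localization. Now apply Theorem~\ref{thm:generic}.
\end{proof}

\begin{theorem}\label{thm:GLn}
Let $G=\GL_n(F)$. For every $R_0$-algebra $R$, the map $\FZ_R(G)\to E_R$ is an isomorphism. For every commutative $\ZZ[1/p]$-algebra $R$ and every depth idempotent $e$, the map
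$$e\FZ_{\ZZ[1/p]}(G)\otimes R\longrightarrow e\FZ_R(G)$$
is an isomorphism.
\end{theorem}

\begin{proof}
For the first statement we must check that $\Gamma$ detects cuspidals. Let $\sigma$ be a simple cuspidal $R[M]$-module, where $M$ is a product of general linear groups. Let $D\subset M$ be the product of their mirabolic subgroups. By Schur's lemma, $\sigma$ is a representation over a field. The theory of derivatives (\cite[\S3]{BZ}, \cite[III.1]{V1}) shows that $\sigma|_D$ is a direct sum of copies of $\cInd_{U\cap M}^D\psi$ over that field. So there is a nonzero $R[D]$-map $j:\cInd_{U\cap M}^D\psi\otimes R\to\sigma$.

Twisting by the modulus character $\delta_D$ does not change the isomorphism class of the source of $j$. Thus $j$ induces a map from the Gelfand--Graev representation of $M$ onto $\cInd_D^M(\delta_D\otimes\operatorname{im}j)$. Compose it with $\phi\mapsto\int_{D\backslash M}m^{-1}\phi(m)\,dm$. The resulting map to $\sigma$ is nonzero, as one sees on a $K$-fixed function supported on $DK$, with $K$ small. By (c), $\Gamma$ detects cuspidals, and Theorem~\ref{thm:main}(2) applies.

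By (a), it follows that $e\FZ_{R_0}(G)\otimes_{R_0}R=e\FZ_R(G)$ for every $R_0$-algebra $R$. Now $R_0$ is free over $\ZZ[1/p]$, and centers of algebras commute with free extension of scalars. So the map in the second statement becomes an isomorphism after tensoring with $R_0$, and is therefore an isomorphism.
\end{proof}

For a block $\nu$ of $\Rep_{W(k)}(\GL_n(F))$, let $R_\nu^{\mathrm{inv}}$ be the ring of invariant functions on the corresponding moduli space of Langlands parameters, as defined in~\cite{H3}. The main theorem of~\cite{HM} identifies it with the center of the block. We obtain:

\begin{corollary}\label{cor:Galois}
For every $W(k)$-algebra $R$, we have
$$\FZ_R(\GL_n(F))\cong\prod_\nu\big(R_\nu^{\mathrm{inv}}\otimes_{W(k)}R\big).$$
In particular, the center of a block of $\Rep_k(\GL_n(F))$ is the reduction modulo $\ell$ of the ring $A_{[L,\pi]}$ of~\cite{H1}.
\end{corollary}

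\section{Structure of the Bernstein center in characteristic $\ell$}\label{sec:structure}

We return to an arbitrary $G$, and take $R=k$. Fix a depth idempotent $e$, and an open pro-$p$ subgroup $K$ such that $eHe_K$ generates $e\Rep_k(G)$. Put $\CH=e_KeHe_K$ and $Z=e\FZ_k(G)$. Then $V\mapsto V^K$ is an equivalence from $e\Rep_k(G)$ to the category of $\CH$-modules, and $Z$ is the center of $\CH$. By~\cite[Theorem 1.1]{DHKM1}, $Z$ is a finitely generated $k$-algebra and $\CH$ is a finite $Z$-module. The form $\tau$ is symmetric and nondegenerate on $\CH$, which is a direct factor of $e_KHe_K$.

Let $\sigma$ be an irreducible cuspidal representation of a Levi subgroup $M$. Let $M^0$ be the subgroup of $M$ generated by its compact subgroups, and set
$$B=k[M/M^0],\qquad\Sigma=\sigma\otimes_kB\cong\cInd_{M^0}^M(\sigma|_{M^0}).$$
The restriction $\sigma|_{M^0}$ is semisimple of finite length. For an irreducible summand $\sigma_0$, the module $\Sigma_0=\cInd_{M^0}^M\sigma_0$ is a direct summand of $\Sigma$.

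The action of $\FZ_k(M)$ on $\Sigma$ commutes with $B$, and Schur's lemma gives $\End_{B[M]}(\Sigma)=B$. So $\FZ_k(M)$ acts through a homomorphism to $B$. By Corollary~\ref{cor:HC}, for any parabolic subgroup $Q$ with Levi subgroup $M$, the ring $\FZ_k(G)$ acts on $i_Q\Sigma$ through a homomorphism to $B$. As $B$ is a domain, $e$ acts by $0$ or $1$.

\begin{definition}
If $e$ acts by $1$ on $i_Q\Sigma$, we call $(Q,\sigma)$ a \emph{cuspidal pair for $e$}, and we let $\fp(Q,\sigma)\subset Z$ be the annihilator of $i_Q\Sigma$.
\end{definition}

The ideal $\fp(Q,\sigma)$ is prime. It is the annihilator of every nonzero vector in $i_Q\Sigma$, because $i_Q\Sigma$ is torsion free over $B$. The representation $i_Q\Sigma$ is finitely generated \cite[Corollary 1.5]{DHKM1}, so $(i_Q\Sigma)^K$ is a finite $Z$-module containing a copy of $B$. Thus $B$ is finite over $Z/\fp(Q,\sigma)$, and the dimension of the latter is the rank of $M/M^0$.

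\begin{theorem}\label{thm:ass}
The associated primes of the ring $Z$ are exactly the primes $\fp(Q,\sigma)$, where $(Q,\sigma)$ runs over the cuspidal pairs for $e$.
\end{theorem}

To produce central elements with a given annihilator we use the following lemma. It is a version, for algebras that are finite over their centers, of the construction of the Reynolds ideal of a group algebra~\cite{Re}.

\begin{lemma}\label{lem:central}
Let $\FJ$ be a two-sided ideal of $\CH$ and $\fp$ a prime ideal of $Z$. Suppose that some $x\in\CH$ satisfies $\FJ x=0$ and $\Ann_Z(x)=\fp$. Then some $y\in Z$ satisfies $\FJ y=0$ and $\Ann_Z(y)=\fp$.
\end{lemma}

\begin{proof}
The left ideal $\CH_\fp x$ is nonzero and finite dimensional over the residue field $\kappa(\fp)$, so it contains a simple submodule $S$. Let $\FP\subset\CH$ be the annihilator of $S$; it contains $\FJ$ and $\fp$. The ring $\CH/\FP$ embeds in $D=(\CH/\FP)_\fp$, which is a finite dimensional simple $\kappa(\fp)$-algebra. Let $C$ be the center of $D$.

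Consider the two-sided ideal $I=\{u\in\CH:\FP u=0\}$. As $\FP$ is a finite $Z$-module, $I_\fp$ contains $S$. For $u\in I$, $b\in\FP$ and $h\in\CH$, we have $\tau(hub)=\tau(bhu)=0$. So $I\FP=0$, and $I_\fp$ is a nonzero $D$-bimodule. If $c\in\CH$ is central modulo $\FP$, then
$$\tau\big(h(cu-uc)\big)=\tau\big((hc-ch)u\big)=0,$$
so $cu=uc$. Every element of $C$ is the quotient of such a $c$ by an element of $Z\smallsetminus\fp$. Thus $I_\fp$ is a module over $D\otimes_CD^{\mathrm{op}}\cong\End_C(D)$, and so is a direct sum of copies of $D$.

In particular, $I_\fp$ contains a nonzero element that commutes with $\CH$. As $\CH$ is finite over $Z$, clearing denominators gives an element $y\in I\cap Z$ that is nonzero in $Z_\fp$. Then $\FJ y=0$ and $\fp\subset\Ann_Z(y)\subset\fp$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $(Q,\sigma)$ be a cuspidal pair for $e$, and let $\FJ\subset\CH$ be the annihilator of $(i_Q\Sigma)^K$. There is a $y\in Z$ with $\FJ y=0$ and $\Ann_Z(y)=\fp(Q,\sigma)$.
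\end{proposition}

\begin{proof}
The matrix coefficients of $\sigma$ have compact support on $M^0$ \cite[II.2.7]{V1}. They embed $\sigma_0$ in $C_c^\infty(M^0,k)$, and hence $\Sigma_0$ in $C_c^\infty(M,k)$. So the nonzero submodule $i_Q\Sigma_0$ of $i_Q\Sigma$ embeds in a projective module. It follows that $(i_Q\Sigma_0)^K$ embeds in a free $\CH$-module.

Let $x_1,\dots,x_s\in\CH$ be the nonzero coordinates of a nonzero vector. Each $x_i$ is killed by $\FJ$, and $\bigcap_i\Ann_Z(x_i)=\fp(Q,\sigma)$. As this ideal is prime, it equals $\Ann_Z(x_i)$ for some $i$. Now apply Lemma~\ref{lem:central}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ass}]
By Proposition~\ref{prop:exist}, each $\fp(Q,\sigma)$ is associated.

Conversely, let $\fp=\Ann_Z(y)$ be an associated prime. The module $V_0=y\cdot eHe_K$ is killed by $\fp$. Let $V_1$ be the submodule of vectors killed by some element of $Z\smallsetminus\fp$. As $V_1^K$ is a finite $Z$-module, a single $s\notin\fp$ kills $V_1$. Then $V=sV_0\cong V_0/V_1$ is a nonzero submodule of $He_K$, and every nonzero vector of $V$ has annihilator $\fp$.

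Choose $Q=MN$ minimal with $r_QV\neq0$, so that $r_QV$ is cuspidal. Let $A$ be a discrete, cocompact, free abelian subgroup of the center of $M$. It maps injectively to $M/M^0$, with image of finite index. A nonzero finitely generated $M^0$-submodule of $r_QV$ is admissible, because it is cuspidal. It also has finite length: extend it trivially to $M^0A$, induce to $M$, and use the fact that finitely generated admissible representations have finite length \cite[II.2.7, II.5.10]{V1}. So $r_QV$ contains an irreducible $M^0$-submodule $\sigma_0$, and $\sigma_0$ occurs in an irreducible cuspidal representation $\sigma$ of $M$. We obtain a nonzero map $\Sigma_0\to r_QV$. Let $Y$ be its image.

The adjoint map $i_{\oQ}\Sigma_0\to V$ is nonzero. So $(\oQ,\sigma)$ is a cuspidal pair for $e$, and $\fp(\oQ,\sigma)$ kills a nonzero vector of $V$. Thus $\fp(\oQ,\sigma)\subset\fp$.

For the reverse inclusion, let $B'\subset B$ be the image of $\FZ_k(M)$. The subring $k[A]$ of $\FZ_k(M)$ embeds in $B'$, and the domain $B'$ is integral over it. So every nonzero ideal of $B'$ contains a nonzero element of $k[A]$. Now $Y$ is a nonzero submodule of the projective module $r_Q(He_K)$. Hence it embeds in a direct sum of copies of $C_c^\infty(M,k)$, which is free over $k[A]$. It follows that the annihilator of $Y$ in $B'$ is zero.

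If $z\in\fp$, then $z_M$ kills $r_QV$, by Corollary~\ref{cor:HC}. So $z_M$ kills $Y$, and therefore kills $\Sigma$. By the same corollary, $z$ kills $i_{\oQ}\Sigma$. Thus $\fp=\fp(\oQ,\sigma)$.
\end{proof}

\begin{corollary}\label{cor:embedded}
Let $(Q,\sigma)$ be a cuspidal pair for $e$. If $\sigma$ is not supercuspidal, then $\fp(Q,\sigma)$ is an embedded prime of $Z$, and so $Z$ is not reduced.
\end{corollary}

\begin{proof}
There are a parabolic subgroup $Q'\subsetneq Q$, with Levi subgroup $M'\subset M$, and an irreducible cuspidal representation $\sigma'$ of $M'$, such that $\sigma$ is a subquotient of the induction of $\sigma'$ to $M$ along $Q'\cap M$. Then $i_Q\Sigma$ is a subquotient of $i_{Q'}(\sigma'\otimes B)$. Since $B$ is a module over $k[M'/(M')^0]$, the latter representation is killed by $\fp(Q',\sigma')$. So $\fp(Q',\sigma')\subset\fp(Q,\sigma)$. The inclusion is strict, by comparing dimensions.
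\end{proof}

The same central elements show that the hypothesis of Theorem~\ref{thm:main}(2) is sharp.

\begin{theorem}\label{thm:converse}
For a projective object $P$ of $\Rep_k(G)$, the following are equivalent:
\begin{enumerate}
\item $P$ detects cuspidals;
\item the map $\FZ_k(G)\to Z(P)$ is an isomorphism;
\item $\FZ_k(G)$ acts faithfully on $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
It remains to show that (3) implies (1). Suppose that $\Hom(r_QP,\sigma)=0$ for some irreducible cuspidal $\sigma$. The powers of the augmentation ideal of $B$ give a separated filtration of $\Sigma$, whose graded pieces are direct sums of copies of $\sigma$. So $\Hom(P,i_Q\Sigma)=\Hom(r_QP,\Sigma)=0$.

Choose $e$ so that $(Q,\sigma)$ is a cuspidal pair for $e$, and take $\FJ$ and $y\neq0$ as in Proposition~\ref{prop:exist}. Let $u:(eP)^K\to\CH$ be $\CH$-linear. For each $x\in(i_Q\Sigma)^K$, the map $v\mapsto u(v)x$ is $\CH$-linear, and hence zero. So $u$ takes values in $\FJ$, and $u(yv)=u(v)y=0$ for all $v$. As $(eP)^K$ is projective, the maps $u$ are jointly injective. Therefore $y$ kills $P$.
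\end{proof}

\begin{example}\label{ex:GLn}
Let $G=\GL_n(F)$, and let $d$ be the order of $q$ modulo $\ell$. By~\cite{V2}, the inertial classes of cuspidal pairs in the principal block correspond to the partitions of $n$ with parts in $\{1,d,\ell d,\ell^2d,\dots\}$. By Theorem~\ref{thm:GLn} and~\cite[\S12]{H1}, the reduced scheme underlying the center of this block is the $n$th symmetric power of $\mathbb G_m$.

Theorem~\ref{thm:ass} shows that the center has one associated prime for each such partition $(n_1,\dots,n_s)$. Its zero set consists of the multisets of the form $\sum_i\{x_i,qx_i,\dots,q^{n_i-1}x_i\}$. The partition $(1,\dots,1)$ gives the minimal prime, and all the others give embedded primes.
\end{example}

\section{Further results}\label{sec:further}

In this section $R$ is any commutative ring, and $G$ is arbitrary, with center $Z_G$.

An element $z\in\FZ_R(G)$ sends the identity coset in $R[G/K]$ to a finite sum $\sum\mu(gK)\,gK$. By naturality, $\mu$ is a finitely additive, conjugation invariant, $R$-valued function on compact open subsets of $G$. For each $K$, it vanishes on all but finitely many cosets $gK$. Conversely, such a $\mu$ defines an element of $\FZ_R(G)$, which acts on $v\in V^K$ by $\sum\mu(gK)\,gv$.

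The next statement is due to Ardakov--Schneider~\cite{AS} and Dotto~\cite{Do} in characteristic $p$. We include the orbit-counting argument in the generality that we need.

\begin{proposition}\label{prop:separated}
If $\bigcap_np^nR=0$, then $\FZ_R(G)=\varprojlim_KR[Z_G/(Z_G\cap K)]$.
\end{proposition}

\begin{proof}
It suffices to show that $\mu(C)=0$ for every compact open set $C$ disjoint from $Z_G$. Choose an open pro-$p$ subgroup $K$ with $KCK=C$, and open normal subgroups $K_m$ of $K$ decreasing to $1$. Fix $n$, and let $C_m$ be the set of $g\in C$ such that the orbit of $gK_m$ under conjugation by $K$ has fewer than $p^n$ elements.

The sets $C_m$ are compact and decreasing. An element of their intersection has open centralizer. It is therefore central, because open subgroups of $G$ are Zariski dense. So $C_m$ is empty for large $m$. For such $m$, every orbit of $K$ on $C/K_m$ has order divisible by $p^n$, and so $\mu(C)\in p^nR$.
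\end{proof}

\begin{theorem}\label{thm:anyring}
Let $R$ be Noetherian. There is an $s\in1+pR$ such that $R[1/s]$ is $p$-adically separated, and then
$$\FZ_R(G)=\FZ_{R[1/p]}(G)\times_{\FZ_{R[1/ps]}(G)}\varprojlim_KR[1/s][Z_G/(Z_G\cap K)].$$
For $G=\GL_n(F)$, the two Bernstein centers on the right are given by Theorem~\ref{thm:GLn}.
\end{theorem}

\begin{proof}
By Krull's theorem, $I=\bigcap_np^nR$ consists of the elements killed by some element of $1+pR$, and a single $s\in1+pR$ kills $I$. Apply Krull's theorem in $R[1/s]$. The numerator of an element of $\bigcap_np^nR[1/s]$ is then killed by an element of $1+pR$, and so lies in $I$. Hence $R[1/s]$ is $p$-adically separated.

The elements $p$ and $s$ generate the unit ideal, so $R=R[1/p]\times_{R[1/ps]}R[1/s]$. The description of $\FZ_R(G)$ by functions $\mu$ is compatible with this fiber product. The result follows from Proposition~\ref{prop:separated}.
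\end{proof}

\begin{thebibliography}{DHKM2}

\bibitem[AS]{AS} K.~Ardakov and P.~Schneider, \emph{The Bernstein center in natural characteristic}, arXiv:2105.06128.

\bibitem[BD]{BD} J.~Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P.~Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984.

\bibitem[BZ]{BZ} I.~Bernstein and A.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).

\bibitem[BK]{BK} R.~Bezrukavnikov and D.~Kazhdan, \emph{Geometry of second adjointness for $p$-adic groups}, Represent. Theory \textbf{19} (2015).

\bibitem[BH]{BH} C.~Bushnell and G.~Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. \textbf{125} (2003).

\bibitem[Da]{Dat} J.-F.~Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu \textbf{8} (2009).

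\bibitem[DHKM1]{DHKM1} J.-F.~Dat, D.~Helm, R.~Kurinczuk and G.~Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. \textbf{37} (2024); numbering as in arXiv:2203.04929.

\bibitem[DHKM2]{DHKM2} J.-F.~Dat, D.~Helm, R.~Kurinczuk and G.~Moss, \emph{Local Langlands in families: the banal case}, arXiv:2406.09283.

\bibitem[Do]{Do} A.~Dotto, \emph{Mod $p$ Bernstein centres of $p$-adic groups}, preprint, 2021.

\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[H1]{H1} D.~Helm, \emph{The Bernstein center of the category of smooth $W(k)[\GL_n(F)]$-modules}, Forum Math. Sigma \textbf{4} (2016).

\bibitem[H2]{H2} D.~Helm, \emph{Whittaker models and the integral Bernstein center for $\GL_n$}, Duke Math. J. \textbf{165} (2016).

\bibitem[H3]{H3} D.~Helm, \emph{Curtis homomorphisms and the integral Bernstein center for $\GL_n$}, Algebra Number Theory \textbf{14} (2020).

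\bibitem[HM]{HM} D.~Helm and G.~Moss, \emph{Converse theorems and the local Langlands correspondence in families}, Invent. Math. \textbf{214} (2018).

\bibitem[Re]{Re} W.~F.~Reynolds, \emph{Sections and ideals of centers of group algebras}, J. Algebra \textbf{20} (1972).

\bibitem[V1]{V1} M.-F.~Vign\'eras, \emph{Repr\'esentations $\ell$-modulaires d'un groupe r\'eductif $p$-adique avec $\ell\neq p$}, Progr. Math. \textbf{137}, Birkh\"auser, 1996.

\bibitem[V2]{V2} M.-F.~Vign\'eras, \emph{Induced $R$-representations of $p$-adic reductive groups}, Selecta Math. \textbf{4} (1998).

\end{thebibliography}

\end{document}
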